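\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\title{The Labourie conjecture in genus two\\ via equivariant index comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labourie conjectured that every Hitchin representation admits exactly one equivariant minimal surface. This is true in rank two, and false in higher rank once the genus is at least three. We disprove it in the remaining case of genus two, for every split group of rank at least three. In fact, every closed Riemann surface of genus $g\geq2$ underlies a counterexample of Morse index at least $g-1$. For $\PSL(n,\R)$ we show that the rescaled Hessian of the energy converges along Hitchin rays. This bounds the index from above as well as from below, and gives examples in genus two whose index is exactly $2$. We also decide the conjecture for all closed orientable hyperbolic orbifolds when $n\neq5$.
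\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, let $G$ be a split real semisimple Lie group of adjoint type, and let $N$ be its symmetric space. Given a Hitchin representation $\rho\colon\pi_1S\to G$, each conformal structure on $S$ carries a unique $\rho$-equivariant harmonic map to $N$. Its energy defines a function $\mathbf E_\rho$ on Teichm\"uller space, whose critical points are the equivariant \emph{minimal surfaces}. The \emph{Morse index} of such a surface counts the independent equivariant variations which decrease area to second order. By its \emph{nullity} we mean that of the Hessian of $\mathbf E_\rho$.

Labourie \cite{L06,L08} conjectured that $\mathbf E_\rho$ has a unique critical point. Where this holds, the Hitchin component is a holomorphic vector bundle over Teichm\"uller space, compatibly with the mapping class group. The following is known.
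\begin{itemize}
\item The function $\mathbf E_\rho$ is proper, so it has a minimum (\cite{L08}; see \cite[\S1.1]{SS} for general $G$).
\item The conjecture holds for $\PSL(3,\R)$ by Labourie \cite{L07} and Loftin \cite{Lo}, and for all simple groups of rank two by Labourie \cite{L17}.
\item It fails for $\PSL(2,\R)^3$ by Markovi\'c \cite{Ma}; see also Markovi\'c, Sagman and Smillie \cite{MSS}.
\item It fails for every $G$ of rank at least three when $g\geq3$, by Sagman and Smillie \cite[Theorem~A]{SS}.
\end{itemize}
The last theorem excludes genus two, and we know of no later treatment of that case for simple groups. Our first aim is to settle it. Two lines of work are relevant.

\emph{High energy limits.} Along a Hitchin ray, the minimal surface looks locally like a minimal surface in a flat of $N$. Sagman and Smillie \cite[Theorem~B]{SS} prove that the index of this Euclidean surface is eventually a lower bound for the index in $N$. They obtain their counterexamples from Euclidean surfaces with single-valued Weierstrass data. In genus two the holomorphic $1$-forms satisfy no quadratic relation, so every such surface is a holomorphic curve and is stable. Multivalued data are allowed in their theorem, and appear for products of trees in \cite{MSS}.

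\emph{Comparison of area and energy.} The second variations of area and of energy differ only through variations of the conformal structure \cite{Ej,EM,Moo}. Karpukhin and Schulz \cite{KS} recently used this comparison equivariantly to compute the index of symmetric minimal surfaces in the sphere and the ball. They obtain upper bounds from the isotypic components of the tangent space of Teichm\"uller space, and lower bounds from nodal domains of Jacobi fields. A sign character, the relative orientation representation, tells which scalar functions give equivariant variations. We apply this scheme to the Weyl group and to orbifold groups.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $G$ have rank at least three, and give $N$ any invariant metric. For every closed Riemann surface $X$ of genus $g\geq2$ there are a Hitchin representation $\rho\colon\pi_1X\to G$ and a $\rho$-equivariant conformal minimal immersion $\tilde X\to N$ of Morse index at least $g-1$. In particular $\rho$ admits at least two equivariant minimal surfaces.
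\end{theorem}

\begin{remark}
Hence, for simple $G$ and in every genus $g\geq2$, the Labourie conjecture holds if and only if $G$ has rank at most two. For $g\geq3$ the new points are the arbitrary conformal structure and the size of the index. The index never exceeds $3g-3$, by Toledo \cite{To}.
\end{remark}

Now let $G=\PSL(n,\R)$. Holomorphic differentials $q=(0,q_3,\dots,q_n)$ on $X$ determine a ray of minimal surfaces $h_R$, $R>0$, corresponding to $(R^kq_k)_k$. Let $\cH_R$ be the Hessian of the energy at $h_R$, a quadratic form on the tangent space $T_X$ of Teichm\"uller space. Let $\cH_q$ be its Euclidean counterpart, defined in \eqref{eq:limit}.

\begin{theorem}\label{thm:limit}
Suppose that the discriminant of $s^n+q_3s^{n-3}+\dots+q_n$ is not identically zero. Then $R^{-2}\cH_R\to\cH_q$ as $R\to\infty$. Consequently, for large $R$,
\[
\ind\cH_q\leq\ind h_R\leq\ind h_R+\nul h_R\leq\ind\cH_q+\nul\cH_q .
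\]
If a finite group of automorphisms of $X$ preserves $q$, the same holds in each isotypic component.
\end{theorem}

\begin{remark}
The first inequality, without symmetry, is \cite[Theorem~B]{SS}. Its authors ask whether the index increases to the Euclidean index along the ray \cite[\S1.5]{SS}. Theorem~\ref{thm:limit} shows that it converges to that value whenever $\cH_q$ is nondegenerate. We do not address monotonicity.
\end{remark}

The upper bound makes exact computations possible. The case $p=x^4+1$ below is the Bolza surface.

\begin{theorem}\label{thm:exact}
Let $X$ be the genus two surface $y^2=x\,p(x)$, where $p$ is a quartic with four distinct roots on the unit circle. Set
\begin{align*}
a&=\frac{i(1-x)\,dx}{\sqrt2\,y},& b&=\frac{(1+x)\,dx}{y},\\
q_3&=4a(a^2+b^2),& q_4&=(3a^2+b^2)(a^2-b^2).
\end{align*}
For large $R$, the minimal surface $h_R$ for $\PSL(4,\R)$ has Morse index $2$ and nullity $0$.
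\end{theorem}

Hitchin components for orbifolds were studied by Alessandrini, Lee and Schaffhauser \cite{ALS}, and the conjecture makes sense for them too. It is trivial for spheres with three cone points, whose Teichm\"uller space is a point. We call an orbifold \emph{small} if it is a sphere with cone orders $(2,2,2,m)$, $m\geq3$, or $(2,2,2,2,2)$.

\begin{theorem}\label{thm:orb}
Let $Y$ be a closed orientable hyperbolic $2$-orbifold other than a sphere with three cone points, and consider its Hitchin representations in $\mathrm{PGL}(n,\R)$.
\begin{enumerate}
\item[(i)] The Labourie conjecture fails if $n\geq6$. It also fails if $n\geq4$ and $Y$ is not small.
\item[(ii)] It holds if $n=4$ and $Y$ is small. It also holds if $n=5$ and $Y$ has cone orders $(2,2,2,3)$ or $(2,2,2,4)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n\leq3$ the conjecture follows from the case of surfaces. Theorem~\ref{thm:orb} leaves undecided exactly the case $n=5$ with cone orders $(2,2,2,2,2)$ or $(2,2,2,m)$, $m\geq5$.
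\end{remark}

\subsection{Strategy of the proof}

Section~\ref{sec:compare} replaces the second variation of area by a quadratic form on the finite-dimensional space $T_X$. Because this space does not depend on $R$, we can pass to the limit along a ray in Section~\ref{sec:rays}. The limit is governed by a multivalued minimal surface in Euclidean space, with monodromy in the Weyl group.

All our examples lie in a three-dimensional subspace, so the limit is a scalar Jacobi operator twisted by a sign character. In Section~\ref{sec:surfaces} the monodromy is a single reflection, and the admissible functions are odd on a double cover. They are plentiful wherever that cover is trivial, and a theta characteristic supplies enough such regions. In Section~\ref{sec:orbifolds} we instead make the sign character trivial by arranging that a discriminant is a square. The constant function is then destabilising. A count of invariant differentials shows when there is no room for such examples.

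\section{Index and nullity of equivariant minimal surfaces}\label{sec:compare}

We write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of a metric and $|\cdot|$ for the Hermitian norm. Integrals are over $X$. Integrands are written in a local coordinate $z=x+iy$, with $dx\,dy$ omitted.

\subsection{Two-variable energy}

Let $h\colon\tilde X\to N$ be a $\rho$-equivariant conformal minimal immersion. The energy of an equivariant map $k$, for the conformal structure with Beltrami differential $\mu$, is
\[
E(\mu,k)=2\int\frac{|k_{\bar z}-\mu k_z|^2}{1-|\mu|^2}.
\]
The pair $(0,h)$ is a critical point. Expanding along $(t\mu,\exp_h tV)$ and using $\langle h_z,h_z\rangle=0$, we find that the Hessian there is
\begin{equation}\label{eq:joint}
B(\mu,V)=Q_E(V)+\int\Bigl(8|\mu|^2|h_z|^2-16\Rea\bigl(\mu\langle\nabla_zV,h_z\rangle\bigr)\Bigr).
\end{equation}
Here $Q_E(V)$ is $\int4|\nabla_zV|^2$ plus a curvature term, which is nonnegative because $N$ has nonpositive curvature.

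We minimise \eqref{eq:joint} in each variable separately. For fixed $V$ the minimum is attained only at $\mu_V=\overline{\langle\nabla_zV,h_z\rangle}/|h_z|^2$. It equals
\begin{equation}\label{eq:area}
Q_A(V)=Q_E(V)-8\int\frac{|\langle\nabla_zV,h_z\rangle|^2}{|h_z|^2},
\end{equation}
which is the second variation of area and depends only on the normal part of $V$.

For fixed $\mu$, the elliptic form $Q_E$ is nonnegative. Its kernel consists of parallel sections, on which the mixed term vanishes. So $B(\mu,\cdot)$ has a unique minimiser $V_\mu$ orthogonal to that kernel, and $V_\mu$ is linear in $\mu$. The form
\[
\cH(\mu)=B(\mu,V_\mu)
\]
is the Hessian of $\mathbf E_\rho$. Since $E$ is invariant under diffeomorphisms isotopic to the identity, the pairs $(\bar\partial Z,dh(Z))$, for vector fields $Z$, lie in the kernel of $B$. Hence $\cH$ is a form on $T_X=H^1(X,TX)$.

Let $\Gamma$ be a finite group of automorphisms of $X$, and let $Y=X/\Gamma$. Suppose that $\rho$ extends to $\pi_1Y$ and that $h$ is equivariant for the extension. The next lemma is the comparison of \cite[\S3]{KS} for a target in which the energy index vanishes. Without symmetry it is due to Ejiri \cite{Ej}.

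\begin{lemma}\label{lem:compare}
The forms $Q_A$ and $\cH$ have the same index in each $\Gamma$-isotypic component. If $\cH(\mu)<0$ for some $\Gamma$-invariant $\mu$, then $X$ does not minimise $\mathbf E_\rho$ on the Teichm\"uller space of $Y$.
\end{lemma}

\begin{proof}
The linear maps $V\mapsto\mu_V$ and $\mu\mapsto V_\mu$ commute with $\Gamma$, and
\[
\cH(\mu_V)\leq Q_A(V),\qquad Q_A(V_\mu)\leq\cH(\mu).
\]
So each map is injective on a negative definite subspace, with negative definite image. For the last claim, the structures $t\mu$ are $\Gamma$-invariant, and $\mathbf E_\rho(t\mu)\leq E(t\mu,\exp_htV_\mu)<E(0,h)$ for small $t\neq0$.
\end{proof}

\subsection{Hitchin representations}

Let $\fa$ be a Cartan subspace of $G$, with Weyl group $W$. Fix homogeneous generators $p_j$ of the $W$-invariant polynomials, of degrees $d_j$. We use the following facts.
\begin{enumerate}
\item[(H1)] For each $q\in\bigoplus_jH^0(X,K^{d_j})$, the Hitchin section provides a stable Higgs bundle whose Higgs field $\Phi$ satisfies $p_j(\Phi)=q_j$. This parametrises the Hitchin component \cite{Hi}. The associated harmonic map is an immersion, and it is conformal if and only if $\langle\Phi,\Phi\rangle=0$. We write $h_R$ for the map belonging to $R\Phi$.
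\item[(H2)] For $\PSL(n,\R)$ we take $\det(s-\Phi)=s^n+q_2s^{n-2}+\dots+q_n$. Conformality then means $q_2=0$. If all odd differentials vanish, the representation is a Hitchin representation into the symplectic or split orthogonal group \cite{Hi}.
\item[(H3)] The Hitchin representations of $Y=X/\Gamma$ in $\mathrm{PGL}(n,\R)$ correspond to the $\Gamma$-invariant $q$ \cite{ALS}. Their harmonic maps are $\pi_1Y$-equivariant by uniqueness.
\end{enumerate}
The Teichm\"uller space of $Y$ is the $\Gamma$-fixed locus in that of $X$, so $\mathbf E_\rho$ is proper on it. Its critical points there are critical on the whole space, because the Hopf differential is $\Gamma$-invariant. By Lemma~\ref{lem:compare}, one invariant negative direction therefore disproves the conjecture for $Y$.

\section{Index along Hitchin rays}\label{sec:rays}

\subsection{The Euclidean limit}

Suppose that $\langle\Phi,\Phi\rangle=0$ and that $\Phi$ is regular semisimple on the complement $X^\circ$ of a finite set. Locally on $X^\circ$, the field $\Phi$ is conjugate to an $\fa_\C$-valued holomorphic $1$-form $\lambda$, unique up to $W$. This defines a flat bundle $F\to X^\circ$ with fibre $\fa$, and $\lambda$ is a $1$-form with values in $F_\C$. For $\PSL(n,\R)$, the components $\lambda_1,\dots,\lambda_n$ are the roots of the characteristic polynomial, and a section of $F$ assigns to these roots real numbers $v_i$ with sum zero. Locally $f=2\Rea\int\lambda$ is a conformal minimal immersion into $\fa$, with $f_z=\lambda$.

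Let $\cD$ be the space of sections of $F$ with finite Dirichlet integral. They are equivariant $H^1$ maps on a finite branched cover of $X$. Points have zero capacity, so smooth sections with compact support in $X^\circ$ are dense in the Dirichlet seminorm. This remains true if further points are removed. In analogy with \eqref{eq:joint} and \eqref{eq:area}, we define
\begin{equation}\label{eq:limit}
\begin{aligned}
B_q(\mu,v)&=\int\Bigl(4|v_z|^2+8|\mu|^2|\lambda|^2-16\Rea\bigl(\mu\langle v_z,\lambda\rangle\bigr)\Bigr),\\
\cH_q(\mu)&=\min_{v\in\cD}B_q(\mu,v),\\
Q_q(v)&=\int\Bigl(4|v_z|^2-8\frac{|\langle v_z,\lambda\rangle|^2}{|\lambda|^2}\Bigr).
\end{aligned}
\end{equation}
Both $B_q(\mu,\cdot)$ and $Q_q$ are continuous in the Dirichlet seminorm. For groups other than $\PSL(n,\R)$ we rely on the following result.

\begin{theorem}[{Sagman--Smillie \cite[Theorem~B]{SS}}]\label{thm:SS}
In this setting, for any invariant metric on $N$, one has $\liminf_{R\to\infty}\ind h_R\geq\ind Q_q$.
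\end{theorem}

\subsection{Convergence of the Hessian}

Let $G=\PSL(n,\R)$. Its symmetric space is totally geodesic in $\mathrm{SL}(n,\C)/\mathrm{SU}(n)$, so we may compute $\mathbf E_\rho$ and its Hessian in the larger space. Variation fields are then traceless endomorphisms $V$ of the Higgs bundle that are self-adjoint for the harmonic metric of $R\Phi$. The connection $\nabla$ is the Chern connection, the metric is the trace form, and $(h_R)_z=R\Phi$. Replacing $V$ by $RV$ in \eqref{eq:joint} gives $R^{-2}\cH_R(\mu)=\min_VI_R(V)$, where
\begin{equation}\label{eq:IR}
I_R(V)=\int\Bigl(4|\nabla_zV|^2+\kappa R^2|[\Phi,V]|^2+8|\mu|^2|\Phi|^2-16\Rea\bigl(\mu\tr(\Phi\nabla_zV)\bigr)\Bigr)
\end{equation}
and $\kappa>0$ is a constant.

Let $\pi_1,\dots,\pi_n$ be the local eigenprojections of $\Phi$ on $X^\circ$, so that $\Phi=\sum\lambda_i\pi_i$. We use the estimates of Simpson \cite{Si} and Mochizuki \cite[\S2]{Mo}. For $R\geq1$ and each compact $K\subset X^\circ$,
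\begin{equation}\label{eq:moch}
|\Phi|\leq C\quad\text{on }X,\qquad
|\pi_i-\pi_i^*|+|\nabla\pi_i|\leq C_Ke^{-c_KR}\quad\text{on }K .
\end{equation}
Norms and adjoints refer to the harmonic metric of $R\Phi$ and a fixed conformal metric on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix a smooth $\mu$, and put $P_i=\frac12(\pi_i+\pi_i^*)$. By \eqref{eq:moch}, on each compact $K$ the $\pi_i$ are bounded and $\tr(P_iP_j)\to\delta_{ij}$ uniformly. Moreover $|\Phi|^2\to|\lambda|^2$ boundedly on $X^\circ$. So the third term of \eqref{eq:IR} converges to the corresponding term of $B_q$.

\emph{Claim 1.} $\limsup R^{-2}\cH_R(\mu)\leq\cH_q(\mu)$.

We use test fields of the kind introduced in \cite{SS}. Let $v$ be smooth with compact support in $X^\circ$, and set $V=\sum v_iP_i$. This field is globally defined, traceless and self-adjoint. By \eqref{eq:moch}, both $[\Phi,V]$ and $\nabla V-\sum dv_i\,P_i$ are exponentially small. Hence $I_R(V)\to B_q(\mu,v)$, and the claim follows by density.

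\emph{Claim 2.} $\liminf R^{-2}\cH_R(\mu)\geq\cH_q(\mu)$.

Let $V=V_R$ minimise $I_R$. We have $I_R(V)\leq I_R(0)\leq C$, and the mixed term is at most $C\|\nabla V\|_{L^2}$ in absolute value. Therefore
\begin{equation}\label{eq:apriori}
\|\nabla V\|_{L^2}+R\,\|[\Phi,V]\|_{L^2}\leq C .
\end{equation}
Define a section $v^R$ of $F$ and an $F$-valued $1$-form $\alpha^R$ by
\[
v_i^R=\tr(P_iV)=\Rea\tr(\pi_iV),\qquad\alpha_i^R=\tr(P_i\nabla V).
\]
Then $dv_i^R-\alpha_i^R=\Rea\tr\bigl((\nabla\pi_i)V\bigr)$.

We have no bound for $V$ itself, but none is needed. Differentiating $\pi_i^2=\pi_i$ shows that $\pi_j(\nabla\pi_i)\pi_j=0$ for all $j$. So only the blocks $\pi_jV\pi_k$ with $j\neq k$ contribute to this trace. They satisfy
\[
(\lambda_j-\lambda_k)\,\pi_jV\pi_k=\pi_j[\Phi,V]\pi_k .
\]
By \eqref{eq:moch} and \eqref{eq:apriori}, it follows that $dv^R-\alpha^R\to0$ in $L^2(K)$.

Since the $P_i$ are asymptotically orthonormal, and $P_i-\pi_i\to0$, we have uniformly on $K$
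\begin{equation}\label{eq:bessel}
|\alpha^R|^2\leq(1+o(1))|\nabla V|^2,\qquad
\tr(\Phi\nabla_zV)=\langle\alpha^R(\partial_z),\lambda\rangle+o(1)|\nabla V| .
\end{equation}
Take a sequence $R\to\infty$ realising the lower limit. After passing to a subsequence, $\alpha^R$ converges weakly in $L^2_{\mathrm{loc}}(X^\circ)$ to a form $\alpha$. By \eqref{eq:apriori} and \eqref{eq:bessel}, $\alpha$ is square integrable on $X^\circ$. On each smooth compact subdomain it is a weak limit of exact forms. Hence $\alpha=dv$ with $v\in\cD$.

By \eqref{eq:bessel} and weak lower semicontinuity, the lower limit of the part of \eqref{eq:IR} over $K$ is at least the part of $B_q(\mu,v)$ over $K$. On $X\setminus K$, completing the square shows that the integrand of \eqref{eq:IR} is at least $-8|\mu|^2|\Phi|^2\geq-C$. Letting $K$ exhaust $X^\circ$ bounds the lower limit from below by $B_q(\mu,v)\geq\cH_q(\mu)$.

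The two claims give $R^{-2}\cH_R(\mu)\to\cH_q(\mu)$. In particular $\cH_q$ is a form on $T_X$. This space has finite dimension, so the eigenvalues converge, on $T_X$ and on each of its isotypic components. Lemma~\ref{lem:compare} now gives the stated inequalities.
\end{proof}

\begin{lemma}\label{lem:euclid}
For $\PSL(n,\R)$, the forms $Q_q$ and $\cH_q$ have the same index. If $q$ is $\Gamma$-invariant and $Q_q(v)<0$ for a $\Gamma$-invariant $v\in\cD$, then the Labourie conjecture fails for $X/\Gamma$.
\end{lemma}

\begin{proof}
By density and averaging we may take the sections to be smooth with compact support in $X^\circ$. Then $\mu_v=\overline{\langle v_z,\lambda\rangle}/|\lambda|^2$ is smooth, and $\cH_q(\mu_v)\leq B_q(\mu_v,v)=Q_q(v)$. Conversely, a minimiser $v_\mu$ of $B_q(\mu,\cdot)$ can be chosen linearly in $\mu$, and $Q_q(v_\mu)\leq\cH_q(\mu)$. So the indices agree. If $v$ is invariant, then so is $\mu_v$, and $\cH_R(\mu_v)<0$ for large $R$ by Theorem~\ref{thm:limit}. Lemma~\ref{lem:compare} applies.
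\end{proof}

\subsection{Surfaces in codimension one}

Suppose that $\lambda$ takes values in the complexification of a parallel subbundle $F'\subset F$ of rank three. Then $f$ is locally a minimal surface in $\R^3$, with unit normal $\nu$ defined up to sign. Since $\nu_z$ is a multiple of $\bar\lambda$, we have $|\langle\nu_z,\lambda\rangle|=|\nu_z||\lambda|$. Thus
\begin{equation}\label{eq:jacobi}
Q_q(u\nu)=J(u):=\int\bigl(|du|^2-|d\nu|^2u^2\bigr).
\end{equation}
For $u\nu$ to be a section of $F$, the function $u$ must change sign together with $\nu$. The surface is oriented by its complex structure, so this sign character is the determinant of the monodromy of $F'$. It plays the role of the relative orientation representation in \cite[\S3.4]{KS}.

\begin{lemma}\label{lem:twosided}
If $F'$ is orientable and the line $[\lambda]$ is not locally constant, then $\nu\in\cD$ and $Q_q(\nu)<0$.
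\end{lemma}

\begin{proof}
The normal is a global section. It has finite energy, because the Gauss map is meromorphic on a finite branched cover of $X$. The Gauss map is not constant, since it determines $[\lambda]$. Take $u=1$ in \eqref{eq:jacobi}.
\end{proof}

\section{Closed surfaces}\label{sec:surfaces}

Let $G$ have rank at least three. Choose a root of $G$, let $e_3\in\fa$ be a unit vector in its direction, and let $r\in W$ be the reflection in $e_3^\perp$. Choose orthonormal vectors $e_1,e_2\in e_3^\perp$ such that no root vanishes on $e_1$, except the chosen one and its negative. Given linearly independent holomorphic $1$-forms $\phi,\psi$ on $X$, put $\xi=\sqrt{\psi/\phi}$ and
\begin{equation}\label{eq:data}
\lambda=\phi\,\bigl((1+\xi^2)e_1+i(1-\xi^2)e_2+2i\xi e_3\bigr).
\end{equation}

\begin{lemma}\label{lem:data}
The form \eqref{eq:data} belongs to a Higgs field in the Hitchin section which is generically regular semisimple and satisfies $\langle\Phi,\Phi\rangle=0$. Up to an isometry of the sphere, its Gauss map is $\xi$. The normal sections $u\nu$ correspond to the functions $u$ which are odd under $\xi\mapsto-\xi$.
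\end{lemma}

\begin{proof}
The coefficients of $\lambda$ are $\phi+\psi$, $i(\phi-\psi)$ and $2i\sqrt{\phi\psi}$. They are bounded, and their squares sum to zero. Changing the sign of $\xi$ replaces $\lambda$ by $r\lambda$. So the $p_j(\lambda)$ are holomorphic differentials on $X$, and (H1) provides $\Phi$.

If a real linear functional annihilates $\lambda$, then the nonconstant function $\xi$ satisfies a quadratic equation, all of whose coefficients must vanish. The functional then vanishes on $e_1,e_2,e_3$. No root does so, and hence $\Phi$ is generically regular semisimple.

Formula \eqref{eq:data} is the Weierstrass representation with Gauss map $i\xi$. The first two components of $\nu$ are odd in $\xi$, while $\nu_3=\pm(1-|\xi|^2)/(1+|\xi|^2)$ is even. Thus $\nu(-\xi)=-r\nu(\xi)$, which gives the last claim.
\end{proof}

\subsection{Arbitrary conformal structures}

\begin{proposition}\label{prop:theta}
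On every $X$ of genus $g\geq2$ there are $\phi,\psi$ for which $\ind Q_q\geq g-1$.
\end{proposition}

\begin{proof}
Let $\phi$ be the square of a nonzero section of an odd theta characteristic. Its divisor has the form $\sum2m_jx_j$, with distinct points $x_j$ and $\sum m_j=g-1$. The canonical system has no base points, so some holomorphic $1$-form $\psi_0$ is nonzero at every $x_j$. Put $\psi=\varepsilon^2\psi_0$ with $\varepsilon>0$.

Choose disjoint discs around the $x_j$, with coordinates $\zeta$ in which $\psi_0/\phi=\zeta^{-2m_j}$. On these discs $\xi=\varepsilon\zeta^{-m_j}$ is single-valued. So every function with compact support in one of them defines a section $u\nu$.

Write $m=m_j$ and $\zeta=\varepsilon^{1/m}w$. By conformal invariance, $J$ becomes the Jacobi form of the map $w\mapsto w^{-m}$, restricted to a disc which exhausts $\C$ as $\varepsilon\to0$. On the whole $w$-sphere this form has index $2m-1$. Indeed, the eigenvalues below $2$ of the pulled back round metric are $\frac lm(\frac lm+1)$ for $0\leq l<m$, with multiplicity two for $l>0$; see \cite{MR}. Removing the point $w=\infty$ does not change the index.

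For small $\varepsilon$, the disc around $x_j$ therefore supports a negative definite space of dimension $2m_j-1\geq m_j$. The discs are disjoint, so these dimensions add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:SS} to the Higgs field given by Lemma~\ref{lem:data} and Proposition~\ref{prop:theta}. For $\PSL(n,\R)$ one may use Theorem~\ref{thm:limit} and Lemma~\ref{lem:euclid} instead. For large $R$ we obtain $\ind h_R\geq g-1\geq1$. By Lemma~\ref{lem:compare}, $X$ is not a minimum of the proper function $\mathbf E_\rho$, so there is a second critical point.
\end{proof}

\subsection{An exact index in genus two}

Let $X$, $a$ and $b$ be as in Theorem~\ref{thm:exact}, and put $\phi=dx/y$ and $\psi=x\,dx/y$. Then $a=i(\phi-\psi)/\sqrt2$ and $b=\phi+\psi$. With $c^2=-2a^2-b^2=-4\phi\psi$ we have
\[
s^4+q_3s+q_4=\bigl((s-a)^2-c^2\bigr)\bigl((s+a)^2-b^2\bigr).
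\]
The vector of roots $(a+c,\,a-c,\,-a+b,\,-a-b)$ is $\sqrt2$ times \eqref{eq:data}, for the basis
\[
e_1=\tfrac1{\sqrt2}(0,0,1,-1),\qquad e_2=\tfrac12(1,1,-1,-1),\qquad e_3=\tfrac1{\sqrt2}(1,-1,0,0).
\]
This basis spans $\fa$, so the argument of Lemma~\ref{lem:data} shows that the roots are generically distinct.

Here $\xi^2=x$. The bundle $F$ becomes trivial on the genus three surface
\[
C\colon\ \eta^2=p(\xi^2),\qquad\eta=y/\xi .
\]
This is an unramified double cover of $X$, with deck transformation $\sigma(\xi,\eta)=(-\xi,-\eta)$. The forms $\phi$ and $\psi$ have no common zero, so $f$ is an immersion near every point of $C$.

\begin{proposition}\label{prop:odd}
On the $\sigma$-odd functions on $C$, the form $J$ has index $2$, and its index and nullity sum to at most $4$.
\end{proposition}

\begin{proof}
The Gauss map $\xi\colon C\to\mathbb S^2$ has degree two, and its branch values lie on the equator $|\xi|=1$. By Montiel and Ros \cite{MR}, the Jacobi form of a holomorphic map of degree $d$ whose branch values lie on a great circle has index $2d-1$ and nullity $3$. So $J$ has index $3$ and nullity $3$ on all functions. The even functions include the negative direction $1$ and the Jacobi field $\nu_3$. This leaves odd index at most $2$, and odd index plus nullity at most $4$.

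The function $\nu_3$ has four nodal domains, two over each hemisphere. The involution $\sigma$ has no fixed points over $\xi=0,\infty$, so it exchanges the two domains in each pair. Call them $U,\sigma U$ and $L,\sigma L$. The odd functions
\[
u_1=\nu_3(1_U-1_{\sigma U}),\qquad u_2=\nu_3(1_L-1_{\sigma L})
\]
span a plane on which $J$ vanishes. If the odd index were less than $2$, a nonzero function in this plane would be orthogonal to the odd negative eigenfunctions. It would then be a Jacobi field. It agrees with a multiple of $\nu_3$ on $U$, hence everywhere by unique continuation. Being odd, it vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:odd} and Lemma~\ref{lem:euclid}, $\ind\cH_q\geq2$. Let $A\subset T_X$ be a subspace on which $\cH_q\leq0$. We claim that $\dim A\leq2$.

Choose smooth representatives $\mu$ and minimisers $v_\mu$ of $B_q(\mu,\cdot)$ depending linearly on the class in $A$. The $v_\mu$ are smooth on $C$ by elliptic regularity. Vectors $e\in\R e_1\oplus\R e_2$ are parallel sections of $F$. For $v=v_\mu+e$, consider the odd function $u=\langle v,\nu\rangle$. The second variation of area depends only on the normal part, so, with all integrals taken over $X$,
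\begin{equation}\label{eq:chain}
J(u)=Q_q(v)\leq B_q(\mu,v)=\cH_q(\mu)\leq0 .
\end{equation}

Suppose that $u=0$. Then $v=df(Z)$ for a smooth vector field $Z$ on $X$, and equality holds throughout \eqref{eq:chain}. This forces $\mu=\mu_v=\bar\partial Z$. So the class of $\mu$ is zero, and $v_\mu=0$. Now $e$ is orthogonal to $\nu$ everywhere, and hence $e=0$.

Thus $(\mu,e)\mapsto u$ is injective, and $J\leq0$ on its image. Proposition~\ref{prop:odd} gives $\dim A+2\leq4$, as claimed. Therefore $\cH_q$ has index $2$ and nullity $0$, and Theorem~\ref{thm:limit} completes the proof.
\end{proof}

\section{Orbifolds}\label{sec:orbifolds}

Let $Y=X/\Gamma$ have underlying genus $\gamma$ and cone orders $m_1,\dots,m_\ell$. The $\Gamma$-invariant holomorphic $k$-differentials on $X$ are the $k$-differentials on $Y$ with poles of order at most $k(1-1/m_j)$ at the cone points. We call these \emph{admissible}. For $k\geq2$ they form a space of dimension
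\begin{equation}\label{eq:dim}
(2k-1)(\gamma-1)+\sum_j\bigl\lfloor k(1-1/m_j)\bigr\rfloor ;
\end{equation}
see \cite{ALS}. This is the multiplicity of the trivial representation given by the Eichler trace formula.

Call a polynomial $s^n+q_3s^{n-3}+\dots+q_n$ with admissible coefficients \emph{destabilising} if its discriminant is not identically zero and $Q_q(v)<0$ for some section $v$ on $Y$. By Lemma~\ref{lem:euclid}, one destabilising polynomial, for one conformal structure on $Y$, disproves the conjecture.

The form $Q_q$ is conformally invariant and is not affected by removing points. This gives two operations.
\begin{enumerate}
\item[(a)] A destabilising polynomial remains so if cone orders are increased or cone points are added.
\item[(b)] More generally, it can be pulled back along a nonconstant holomorphic map $Y'\to Y$, provided that $e\,m'\geq m$ at each point. Here $e$ is the local degree, and $m'$, $m$ are the orders of the point and of its image. Indeed, a root of size $|z|^{1/m-1}$ pulls back under $z=\zeta^e$ to one of size $|\zeta|^{e/m-1}$.
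\end{enumerate}
A third operation raises the degree.

\begin{lemma}\label{lem:raise}
Suppose that $Y$ carries a nonzero admissible quadratic differential $\omega$, and a destabilising polynomial $P$ of degree $n_0\geq4$ whose constant term is not identically zero. Then $Y$ carries a destabilising polynomial of every degree $n>n_0$.
\end{lemma}

\begin{proof}
Put $k=\lfloor n/2\rfloor$ and
\[
P_\delta=s^{n-n_0}P+\delta\,\omega^ks^{n-2k}.
\]
The coefficients of $s^{n-1}$ and $s^{n-2}$ vanish. At a point where $\omega\neq0$, the roots of $P_\delta$ are simple for large $\delta$. The discriminant is polynomial in $\delta$, so it is not identically zero for all but finitely many $\delta$.

Choose a smooth section $v$ for $P$ with $Q_q(v)<0$, compactly supported away from the cone points and in the set where the roots of $P$ are simple and nonzero. On its support, as $\delta\to0$, there are $n_0$ roots of $P_\delta$ converging uniformly to those of $P$, while the others tend to zero. Assign the values of $v$ to the former and zero to the latter. The value of the form \eqref{eq:limit} on this section tends to $Q_q(v)$, so it is negative for small $\delta$.
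\end{proof}

\subsection{Tetrahedral monodromy}

\begin{proposition}\label{prop:quartic}
Let $Y$ be as in Theorem~\ref{thm:orb} and not small. For some conformal structure, $Y$ carries a destabilising quartic with nonzero constant term.
\end{proposition}

\begin{proof}
If $\gamma\geq2$, use Proposition~\ref{prop:theta} on the underlying surface, together with (a). No root vanishes identically, by the proof of Lemma~\ref{lem:data}.

For $\gamma\leq1$, consider $s^4+4A s+3B$, where $A$ is a cubic and $B$ a quartic differential. Its discriminant is a nonzero multiple of $B^3-A^4$. The bundle $F$ has rank three, and a permutation acts on it with determinant equal to its sign. So $F$ is orientable if $B^3-A^4$ is the square of a nonzero meromorphic differential. Moreover $[\lambda]$ is not constant if $B^3/A^4$ is not constant. Under these two conditions the quartic is destabilising, by Lemma~\ref{lem:twosided}. In each example below, admissibility and the second condition are immediate from the formulas.

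\emph{The sphere with orders $(2,2,3,3)$.} Place the points of order $2$ at $\pm i$, and those of order $3$ at $0$ and $\infty$. Set
\[
A=\frac{dz^3}{z^2(z^2+1)},\qquad B=\frac{4^{1/3}\,dz^4}{z^2(z^2+1)^2}.
\]
Then $B^3-A^4=-(z^2-1)^2z^{-8}(z^2+1)^{-6}\,dz^{12}$.

\emph{The sphere with six points of order $2$.} Pull back the previous example by $z=\zeta^2$, using (b).

\emph{The sphere with orders $(2,2,2,2,3)$.} Let $\alpha=z(z-1)^3$, $\beta=z^2$ and $w=\frac12(\alpha+\beta)$. The quartic $w$ has simple roots, because $t^3+t+1$ has simple roots and does not vanish at $t=-1$. Place the points of order $2$ at these roots, and the point of order $3$ at $\infty$. Set
\[
A=\frac{dz^3}{w},\qquad B=\frac{z(z-1)\,dz^4}{w^2}.
\]
Since $z^3(z-1)^3=\alpha\beta$, we obtain $B^3-A^4=-\frac14(\alpha-\beta)^2w^{-6}\,dz^{12}$.

\emph{The torus with one point of order $2$.} Take the torus with $(\wp')^2=4\wp^3-4$, and the cone point at the origin. Set $A=dz^3$ and $B=\wp\,dz^4$. Then $B^3-A^4=\frac14(\wp')^2\,dz^{12}$.

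Every remaining $Y$ arises from one of these four by (a).
\end{proof}

\subsection{Octahedral monodromy}

\begin{proposition}\label{prop:sextic}
For some conformal structure, every small orbifold carries a destabilising sextic with nonzero constant term.
\end{proposition}

\begin{proof}
Consider $s^6-3As^2+2B$, where $A$ and $B$ are differentials of degrees four and six. Its roots are $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$. The odd functions on the set of roots form a parallel subbundle $F'$ of rank three, whose complexification contains $\lambda$. The monodromy acts on $F'$ by signed permutations. The product
\[
\lambda_1\lambda_2\lambda_3\prod_{i<j}(\lambda_i^2-\lambda_j^2)
\]
transforms by their determinant, and its square is $-216\,B(A^3-B^2)$. So $F'$ is orientable if $B(A^3-B^2)$ is a nonzero square.

Let $w=z^3-z$. Place points of order $2$ at the roots of $w$, and a point of order $3$ at $\infty$. The differentials
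\[
A=\frac{dz^4}{w^2},\qquad B=\frac{z\,dz^6}{w^3}
\]
are admissible. They satisfy $B(A^3-B^2)=-w^{-8}\,dz^{18}$, and $B^2/A^3=z^2$ is not constant. Lemma~\ref{lem:twosided} settles the orders $(2,2,2,3)$, and (a) then gives $(2,2,2,m)$.

Finally, pull back by $z=4\zeta^3-3\zeta$. This map is totally ramified over $\infty$. Over each of $\pm1$ it has one double and one simple point, and over $0$ it has three simple points. By (b), cone points of order $2$ are needed only at the five simple points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orb}]
Since $Y$ is not a sphere with three cone points, \eqref{eq:dim} is positive for $k=2$. Part (i) follows from Propositions~\ref{prop:quartic} and~\ref{prop:sextic} together with Lemmata~\ref{lem:raise} and~\ref{lem:euclid}.

For (ii), formula \eqref{eq:dim} vanishes for $k=3$ when $Y$ is small. It also vanishes for $k=5$ when the orders are $(2,2,2,3)$ or $(2,2,2,4)$. So in the stated cases every invariant $q$ has vanishing odd differentials. By (H2) and (H3), any Hitchin representation of $Y$ restricts on $\pi_1X$ to a Hitchin representation into a split simple group of rank two. The symmetric space of that group is totally geodesic in $N$ and contains all the equivariant harmonic maps. By \cite{L17}, $\mathbf E_\rho$ has a single critical point on the Teichm\"uller space of $X$. It therefore has exactly one on that of $Y$.
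\end{proof}

\end{document}
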